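\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\AA{{\mathbb A}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A short proof of Inversion of Adjunction]
{A short proof of Inversion of Adjunction for local complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Minimal log discrepancies, inversion of adjunction, arcs,
log resolutions.}

\begin{abstract}
We give a short proof of the theorem of Ein and Musta\c{t}\u{a} that precise
Inversion of Adjunction holds on normal local complete intersection
varieties. The tools are one log resolution, the chain rule, and Krull's
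principal ideal theorem. No result on spaces of arcs is assumed.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short, self-contained proof of precise Inversion of
Adjunction for local complete intersection varieties, a theorem of Ein and
Musta\c{t}\u{a} \cite{EM1}. Earlier proofs compute one side of the formula
from the arcs or jets of a singular variety. We compute both sides on a
single log resolution of a smooth ambient space, and we compare them by moving
an arc on that resolution.

We work over $\CC$. A pair $(X,Y)$ consists of a normal $\QQ$-Gorenstein
variety $X$ and a formal sum $Y=\sum_{l=1}^kq_l\cdot Y_l$ of proper closed
subschemes, with real coefficients $q_l\geq 0$. Its minimal log discrepancy
$\mld(W;X,Y)$ along a closed subset $W$ is the infimum of the log
discrepancies of the divisors over $X$ centered in $W$; the conventions are
fixed in Section~3. Here is the statement to be proved.

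\begin{theorem}[{\cite[Theorem~1.1]{EM1}}]\label{main}
Let $(X,Y)$ be a pair in which $X$ is a normal local complete intersection
variety. Let $D$ be a normal effective Cartier divisor on $X$ that is not
contained in $\bigcup_lY_l$, and let $W$ be a proper closed subset of $D$.
Then
$$\mld(W;X,D+Y)=\mld(W;D,Y\vert_D).$$
\end{theorem}

The formula was conjectured in greater generality by Koll\'ar and Shokurov
(see \cite[17.3]{K+}), and Ein, Musta\c{t}\u{a} and Yasuda proved it for
smooth $X$ in \cite{EMY}. Nakamura and Shibata \cite{NS} have shown that it
can fail when $X$ is not a local complete intersection. In \cite{EM1} the
theorem is applied to the semicontinuity of minimal log discrepancies and to
the singularities of jet schemes. We do not repeat those deductions.

The original proof combines the arc-space description of minimal log
discrepancies from \cite{EMY}, Greenberg's theorem, and a count of the
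equations for those jets of $D$ that lift to arcs. It was streamlined in
\cite{EM2}, and extended, with correction terms, to other varieties in
\cite{EM2}, \cite{Ka}, \cite{Is} and \cite{dFD}. The shortest account we know
is \cite[Theorem~3.1]{dFW}. It quotes the jet estimates of
\cite[Lemmas~8.3 and~8.4]{EM2}, the codimension formula for arcs on singular
varieties from \cite{dFEI}, and the comparison of Mather discrepancies with
ordinary ones. Behind these proofs lies the theory of Denef and Loeser
\cite{DL}. The proof below needs none of these results, and the Jacobian ideal
of $D$ plays no role in it. The only deep theorem it quotes is resolution of
singularities.

The argument is as follows. Write $D$ locally as a complete intersection
$H_1\cap\ldots\cap H_r$ in an affine space, and take a log resolution of this
configuration. We have to replace an arc on the resolution by one centered on
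the strict transform $D'$ of $D$, without increasing its log discrepancy.
Raising the contact with some $H_j$ by one imposes one equation on a family of
jets, and the boundary $H_j$ pays for that equation. So the contact with all
the $H_j$ can be made arbitrarily high at no cost. The new point is that the
contact with the exceptional divisors can be kept \emph{bounded} at the same
time: this is an open condition, and one fixed arc of $D$ shows that it can be
met. An arc with both properties must be centered on $D'$.

Several ideas here come from earlier work. Cutting a family of jets by the
equations of $D$, with constant jets guaranteeing that something is left, is
the strategy of \cite{EMY} and \cite{EM1}. The idea that high contact with a
divisor forces a valuation onto its strict transform is taken from Gongyo,
Nakamura and Shibata \cite{GNS}, who deduce Inversion of Adjunction for dlt
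pairs from semicontinuity in one dimension higher (they also report a proof
for plt pairs by J.~Liu). They control the exceptional divisors through the
positivity of log discrepancies, which is not available in
Theorem~\ref{main}. Finally, Lemmas~\ref{up} and~\ref{down} are weak forms of
the results of Ein, Lazarsfeld and Musta\c{t}\u{a} on contact loci \cite{ELM}.
We prove them on tangent spaces, using only the linear algebra that underlies
the change of variable formula of \cite{DL}. Tangent spaces to jet schemes
were used to compute discrepancies in \cite[Theorem~B]{dFD}.

Section~2 shows how to move an arc, and Section~3 deduces
Theorem~\ref{main}.

\section{Moving an arc to the strict transform}

Put $R=\CC[[t]]$ and $R_m=R/(t^m)$ for $m\geq 1$. We regard $P_m=R_m^n$, the
set of arcs in $\AA^n$ truncated modulo $t^m$, as an affine space of dimension
$mn$. Codimensions of its subsets are taken in this affine space.

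Let $U\subseteq\AA^n$ be open, and let $H_1,\ldots,H_r,G$ be the divisors on
$U$ defined by nonzero polynomials $f_1,\ldots,f_r,g$. We assume that
$D=H_1\cap\ldots\cap H_r$ is irreducible and not contained in $G$. Let
$\pi\colon U'\to U$ be a proper birational morphism from a smooth variety that
is an isomorphism over $U\setminus G$, and put $K=K_{U'/U}$. We assume given a
reduced simple normal crossing divisor
$$B=\sum_{j=1}^rH'_j+\sum_iE_i$$
on $U'$, in which the $E_i$ are the components of $\pi^*G$, and such that each
$\pi^*H_j-H'_j$ is a combination of the $E_i$. Thus there is an integer
$c\geq 1$ with
\begin{equation}\label{compare}
\pi^*H_j\leq H'_j+c\cdot\pi^*G\qquad\text{for all }j.
\end{equation}
We set
$$D'=H'_1\cap\ldots\cap H'_r,\qquad \Lambda=K+B-\sum_{j=1}^r\pi^*H_j.$$

By an \emph{arc on $U'$} we always mean a morphism
$\alpha\colon\Spec R\to U'$ whose image is not contained in $B$. Its center
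$\alpha(0)$ is the image of the closed point. The order of vanishing
$\ord_\alpha$ is a finite, additive function of divisors supported on $B$. We
call a closed subscheme $Z\subset U$ \emph{resolved} if its scheme-theoretic
inverse image $\pi^{-1}(Z)$ is such a divisor, and then we write
$\ord_\alpha(Z)$ for $\ord_\alpha(\pi^{-1}(Z))$. For example, $G$ and the
$H_j$ are resolved.

Our aim is to move the center of an arc into $D'$ without increasing its order
along $\Lambda$. We do so by passing from an arc to a subset of some $P_m$ and
back. Both passages rest on the following description of $\ord_\alpha(K+B)$.

Given an arc $\alpha$, choose a neighborhood $V$ of $\alpha(0)$ and \'etale
coordinates $y_1,\ldots,y_n$ on $V$, vanishing at $\alpha(0)$, such that
$y_1,\ldots,y_s$ define the components of $B$ that meet $V$. After shrinking
$V$, the smooth locus $V_0=\{y_1=\ldots=y_s=0\}$ is irreducible. Put
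$m_i=\ord y_i(\alpha)$ for $i\leq s$, and $m_i=0$ for $i>s$. Let $M$ be the
Jacobian matrix of $\pi\colon V\to\AA^n$ in these coordinates, and consider
the $R$-module
$$L_\alpha=M(\alpha)\cdot\big(t^{m_1}R\oplus\ldots\oplus t^{m_n}R\big)
\subseteq R^n.$$
The length of the cokernel of a square matrix over $R$ is the order of its
determinant. As $\det M$ is an equation for $K$, this gives
\begin{equation}\label{length}
\dim_\CC R^n/L_\alpha=\ord\det M(\alpha)+\sum_im_i=\ord_\alpha(K+B).
\end{equation}

\begin{lemma}\label{up}
Let $\alpha$ be an arc on $U'$ and let $p\geq 1$. There is an irreducible
closed subset $S\subseteq P_p$ with the following properties.
\begin{enumerate}
\item[(a)] $S$ contains the constant vector $\pi(\alpha(0))$.
\item[(b)] If $Z$ is resolved and $d=\ord_\alpha(Z)\leq p$, then
$h(u)\equiv 0\pmod{t^d}$ for every $u\in S$ and every polynomial $h$ in the
ideal of $Z$.
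\item[(c)] $\codim S\leq\ord_\alpha(K+B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the coordinates are \'etale, giving a morphism
$\delta\colon\Spec R_p\to V$ amounts to giving the point $\delta(0)$ and the
coefficients of $t,\ldots,t^{p-1}$ in each $y_i(\delta)$. Hence the morphisms
with $y_i(\delta)\in t^{m_i}R_p$ for all $i$ form a smooth irreducible variety
$J$, the product of $V_0$ and an affine space. Let $S$ be the closure of the
image of
$$J\longrightarrow P_p,\qquad\delta\longmapsto\pi\circ\delta.$$
The constant morphism with value $\alpha(0)$ lies in $J$, which gives (a). In
(b), the function $h\circ\pi$ is divisible on $V$ by the monomial in
$y_1,\ldots,y_s$ that defines $\pi^{-1}(Z)$. So the congruence holds on the
image of $J$, and therefore on its closure.

The truncation of $\alpha$ also lies in $J$. The tangent space to $J$ at this
point is $\bigoplus_it^{m_i}R_p$, and by the chain rule the differential of
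$J\to P_p$ is multiplication by $M(\alpha)$. Its image is thus the image of
$L_\alpha$ in $P_p$. As $J$ is smooth and irreducible, the rank of the
differential at any point is at most $\dim S$. Hence
$\codim S\leq\dim_\CC R^n/L_\alpha$, and (c) follows from (\ref{length}).
\end{proof}

\begin{lemma}\label{down}
Let $T\subseteq P_N$ be an irreducible locally closed subset such that
$u(0)\in U$ for all $u\in T$. There is an arc $\beta$ on $U'$ such that the
truncation of $\pi\circ\beta$ modulo $t^N$ lies in $T$, and
$$\ord_\beta(K+B)\leq\codim T.$$
\end{lemma}

\begin{proof}
We may replace $T$ by its smooth locus. Let
$\widetilde T\simeq T\times\AA^n$ be the variety of those $u\in\CC[t]^n$ of
degree at most $N$ whose class modulo $t^N$ lies in $T$. The evaluation map
$$\widetilde T\times\AA^1\longrightarrow\AA^n,\qquad(u,t)\longmapsto u(t),$$
is dominant, because the coefficient of $t^N$ is arbitrary, and it sends the
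divisor $\{t=0\}$ into $U$. Since $\pi$ is proper and birational, it lifts to
a dominant rational map $\phi\colon\widetilde T\times\AA^1\dashrightarrow U'$
that is defined at the generic point of $\{t=0\}$.

Fix a general $u_0\in\widetilde T$. Near $(u_0,0)$ the map $\phi$ is then
defined, and the divisor $\phi^*B$ is supported on $\{t=0\}$. Let $\beta$ be
the arc $t\mapsto\phi(u_0,t)$, so that $\pi\circ\beta=u_0$. Take $y_i$, $m_i$
and $M$ as above, for the arc $\beta$. Near $(u_0,0)$ we have
$$y_i\circ\phi=t^{m_i}w_i\qquad(1\leq i\leq n),$$
with $w_i$ regular. Indeed, for $i\leq s$ the function $y_i\circ\phi$ is a
power of $t$ times a unit, and the exponent can be read off on $\beta$.

Let $\xi$ be a tangent vector to $\widetilde T$ at $u_0$, viewed as an element
of $\CC[t]^n\subset R^n$. Differentiating the identity $u(t)=\pi(\phi(u,t))$
in the direction $\xi$, with $t$ fixed, gives
$$\xi=M(\beta)\cdot\big(t^{m_i}\,\partial_\xi w_i\big)_{1\leq i\leq n}
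\in L_\beta.$$
In particular $L_\beta$ contains $t^N\CC^n$, and hence $t^NR^n$. Moreover, the
subspace $L_\beta/t^NR^n$ of $P_N$ contains a tangent space to $T$. Therefore
$\dim_\CC R^n/L_\beta\leq\codim T$, and we conclude by (\ref{length}).
\end{proof}

We can now move an arc.

\begin{theorem}\label{move}
Let $Z_0,\ldots,Z_k$ be resolved subschemes of $U$, and let $\alpha$ be an arc
on $U'$ with $\pi(\alpha(0))\in D$. Then there is an arc $\beta$ on $U'$ such
that
$$\beta(0)\in D',\qquad\ord_\beta(\Lambda)\leq\ord_\alpha(\Lambda),\qquad
\ord_\beta(Z_l)\geq\ord_\alpha(Z_l)\ \text{ for all }l.$$
\end{theorem}

\begin{proof}
Put $x=\pi(\alpha(0))$ and $d_j=\ord_\alpha(H_j)$. Choose an integer $p$
larger than all the $d_j$ and all the $\ord_\alpha(Z_l)$, and take
$S\subseteq P_p$ from Lemma~\ref{up}.

There is $\gamma\in R^n$ with
$$\gamma\equiv x\pmod{t^p},\qquad f_1(\gamma)=\ldots=f_r(\gamma)=0,\qquad
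g(\gamma)\neq 0.$$
If $x\notin G$, take $\gamma=x$. Otherwise, since $D$ is irreducible and not
contained in $G$, some irreducible curve in $D$ passes through $x$ and is not
contained in $G$. Parametrize a branch of it at $x$, and substitute $t^p$ for
$t$.

Put $e=\ord g(\gamma)$, and then choose $N>\max\{p,ce\}$. Let
$\Sigma\subseteq P_N$ be the set of those $u$ such that
$$(u\bmod t^p)\in S,\qquad u(0)\in U,\qquad
g(u)\not\equiv 0\pmod{t^{e+1}}.$$
By Lemma~\ref{up}(a), it contains $\gamma\bmod t^N$. So $\Sigma$ is a nonempty
open subset of $S\times\AA^{(N-p)n}$; it is irreducible, and
$\codim\Sigma=\codim S$.

Now impose on $\Sigma$ the conditions $f_j(u)\equiv 0\pmod{t^N}$ for
$1\leq j\leq r$. By Lemma~\ref{up}(b), the first $d_j$ coefficients of
$f_j(u)$ already vanish on $\Sigma$, so these conditions amount to
$\sum_j(N-d_j)$ equations. They have the solution $\gamma\bmod t^N$. Let $T$
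be an irreducible component of the set of solutions. Krull's principal ideal
theorem and Lemma~\ref{up}(c) give
$$\codim T\leq\ord_\alpha(K+B)+\sum_{j=1}^r(N-d_j)=\ord_\alpha(\Lambda)+rN.$$

Let $\beta$ be the arc that Lemma~\ref{down} provides for $T$. By the
definition of $T$, we have $\ord_\beta(H_j)\geq N$ for all $j$, and
$\ord_\beta(G)\leq e$. Therefore
$$\ord_\beta(\Lambda)\leq\codim T-rN\leq\ord_\alpha(\Lambda).$$
By (\ref{compare}), we also have $\ord_\beta(H'_j)\geq N-ce>0$ for all $j$,
that is, $\beta(0)\in D'$. Finally, the truncation of $\pi\circ\beta$ modulo
$t^p$ lies in $S$, so $\ord_\beta(Z_l)\geq\ord_\alpha(Z_l)$ by
Lemma~\ref{up}(b).
\end{proof}

\begin{remark}
The arc $\pi\circ\beta$ does not lie on $D$, and we never ask whether any of
its truncations lifts to an arc of $D$. The bound $\ord_\beta(G)\leq e$
replaces that question. High contact alone would not be enough: the arc
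$(t^N,t^N)$ in $\AA^2$ has contact $N$ with a coordinate axis, but its lift to
the blow-up of the origin misses the strict transform of the axis.
\end{remark}

\section{Log resolutions and Inversion of Adjunction}

We first fix the definitions. Let $(X,Y)$ be a pair. A divisor over $X$ is a
prime divisor $F$ on a smooth variety $X'$ with a proper birational morphism
$\rho\colon X'\to X$, and its center is $\rho(F)$. We can take $X'$ so that
all the $\rho^{-1}(Y_l)$ are divisors, and we write
$\rho^{-1}(Y)=\sum_lq_l\,\rho^{-1}(Y_l)$. The log discrepancy of $F$ is
$$a(F;X,Y)=1+\ord_F\big(K_{X'/X}-\rho^{-1}(Y)\big).$$
For a closed subset $W$, the number $\mld(W;X,Y)$ is the infimum of
$a(F;X,Y)$ over all $F$ whose center lies in $W$.

When $\dim X\geq 2$, a negative minimal log discrepancy is automatically
$-\infty$. On a curve we follow the usual convention that a negative value is
replaced by $-\infty$ (see \cite[\S 3]{dFW}); Theorem~\ref{main} has to be read
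in this way when $\dim D=1$. Varieties are irreducible. If $D$ has several
connected components, the hypotheses of the theorem are meant for each of
them.

We use the standard computation of minimal log discrepancies on a log
resolution, in a form that includes the value $-\infty$.

\begin{lemma}\label{snc}
Let $\rho\colon X'\to X$ be as above. Let $C_i$ be smooth divisors on $X'$,
possibly disconnected or empty, whose sum is reduced and has simple normal
crossings. Suppose that
$$K_{X'/X}-\rho^{-1}(Y)=\sum_i(a_i-1)C_i,$$
and that the set $\rho^{-1}(W)$ is a union of some of the $C_i$. Then
$$\mld(W;X,Y)=\inf\sum_{C_i\ni z}m_ia_i,$$
where the infimum is over all points $z\in\rho^{-1}(W)$ and all positive
integers $m_i$.
\end{lemma}

\begin{proof}
Call the right-hand side $\mu$. Scaling the $m_i$ shows that $\mu$, like the
left-hand side, is either nonnegative or $-\infty$. For every divisor $F$ over
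$X$ we have
$$a(F;X,Y)=a\Big(F;X',\sum_iC_i\Big)+\sum_ia_i\ord_F(C_i).$$
The first term on the right is nonnegative, because a form with logarithmic
poles along $\sum_iC_i$ has at most a simple pole along $F$. If the center of
$F$ lies in $W$, take for $z$ a general point of its center on $X'$, and put
$m_i=\ord_F(C_i)$. This shows that $a(F;X,Y)\geq\mu$, hence
$\mld(W;X,Y)\geq\mu$.

Conversely, let $z$ and the $m_i$ be given, and let $d$ be the greatest common
divisor of the $m_i$. The blow-up of $\bigcap_{C_i\ni z}C_i$ near $z$ with
weights $m_i/d$ gives a divisor $F$ with $a(F;X',\sum_iC_i)=0$, whose order
along $C_i$ is $m_i/d$ if $z\in C_i$ and zero otherwise. Its center on $X$
lies in $W$, since one of the $C_i$ through $z$ lies in $\rho^{-1}(W)$. Thus
$$\sum_{C_i\ni z}m_ia_i=d\cdot a(F;X,Y)\geq d\cdot\mld(W;X,Y)
\geq\mld(W;X,Y),$$
which is the opposite inequality.
\end{proof}

We also use Hironaka's resolution of singularities, in the following form due
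to Szab\'o (\cite{Sz}; see also \cite[Theorem~10.45]{Ko}). If $\Delta$ is a
reduced divisor on a normal variety $A$, then there is a proper birational
morphism $A'\to A$, with $A'$ smooth, such that the exceptional locus and the
inverse image of $\Delta$ together form a simple normal crossing divisor. It
can be chosen to be an isomorphism over the open set where $A$ is smooth and
$\Delta$ has simple normal crossings.

\begin{proof}[Proof of Theorem~\ref{main}]
Both sides can be computed on an open cover of $W$. So we may assume that $X$
is a closed subvariety of codimension $r-1$ in an open subset $U$ of $\AA^n$,
that its ideal is generated by polynomials $f_1,\ldots,f_{r-1}$, and that $D$
is irreducible, with ideal generated by $f_1,\ldots,f_r$. Let $H_j$ be the
divisor of $f_j$ on $U$. We regard $W$ and the $Y_l$ as closed subschemes of
$U$.

\smallskip

\emph{Step 1: the resolution.}
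The generic point of $D$ lies neither in $W$ nor in any $Y_l$, and
$f_1,\ldots,f_r$ is a regular system of parameters of $U$ at this point. Hence
there is a polynomial $g$ whose divisor $G$ does not contain $D$, contains the
supports of $W$ and of the $Y_l$, and is such that the $H_j\setminus G$ are
smooth, irreducible, and meet transversally.

Blow up the product of the ideals of $W$ and the $Y_l$ in $U$, normalize, and
apply the resolution theorem to the zero set of $gf_1\cdots f_r$. We obtain
$\pi\colon U'\to U$, an isomorphism over $U\setminus G$. Let $H'_j$ be the
closure of $\pi^{-1}(H_j\setminus G)$, and let the $E_i$ be the components of
$\pi^*G$. We are then in the setting of Section~2, whose notation we keep, and
$W$ and the $Y_l$ are resolved. The set $\pi^{-1}(W)$ is a union of some of
the $E_i$. Since the $H'_j$ cancel in $\Lambda$, there are real numbers $a_i$
such that
\begin{equation}\label{ai}
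\Lambda-\pi^{-1}(Y)=\sum_ia_iE_i.
\end{equation}

\smallskip

\emph{Step 2: adjunction.}
Put $X'=H'_1\cap\ldots\cap H'_{r-1}$ (so $X'=U'$ if $r=1$). As $B$ has simple
normal crossings, $X'$ and $D'=X'\cap H'_r$ are smooth, and none of their
components lies in an $E_i$. So they are the strict transforms of $X$ and $D$,
and $\pi$ induces proper birational morphisms $\pi_X\colon X'\to X$ and
$\pi_D\colon D'\to D$.

Consider the form $\omega=dx_1\wedge\ldots\wedge dx_n/(f_1\cdots f_r)$ on $U$.
Since $X$ and $D$ are normal complete intersections, its iterated residues
along them generate $\omega_X(D)$ and $\omega_D$. These residues pull back to
the residues of $\pi^*\omega$ along $X'$ and $D'$, as one checks over
$U\setminus G$. By (\ref{ai}), the divisor of $\pi^*\omega$ is
$$K-\sum_j\pi^*H_j=-\sum_jH'_j+\sum_i(a_i-1)E_i+\pi^{-1}(Y).$$
Taking residues, we get
\begin{align*}
K_{X'/X}-\pi_X^{-1}(D+Y)&=-D'+\sum_i(a_i-1)E_i\vert_{X'},\\
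K_{D'/D}-\pi_D^{-1}(Y\vert_D)&=\sum_i(a_i-1)E_i\vert_{D'}.
\end{align*}
For a subset $\Gamma\subseteq U'$, let $\mu(\Gamma)$ be the infimum of
$\sum_{E_i\ni z}m_ia_i$ over all $z\in\Gamma\cap\pi^{-1}(W)$ and all positive
integers $m_i$. The divisor $D'$ on $X'$ has log discrepancy zero, so it
contributes nothing to the sums in Lemma~\ref{snc}. That lemma therefore gives
$$\mld(W;X,D+Y)=\mu(X'),\qquad\mld(W;D,Y\vert_D)=\mu(D').$$
The inclusions $U'\supseteq X'\supseteq D'$ give
$\mu(U')\leq\mu(X')\leq\mu(D')$. It remains to show that
$\mu(D')\leq\mu(U')$.

\smallskip

\emph{Step 3: inversion.}
Take $z\in\pi^{-1}(W)$, and a positive integer $m_i$ for each $E_i$ through
$z$. Using coordinates at $z$ adapted to $B$, choose an arc $\alpha$ on $U'$
with $\alpha(0)=z$ and $\ord_\alpha(E_i)=m_i$ for these $i$. Since
$W\subset D$, we can apply Theorem~\ref{move} to $\alpha$ and the subschemes
$W,Y_1,\ldots,Y_k$. The resulting arc $\beta$ has
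$\ord_\beta(W)\geq\ord_\alpha(W)>0$, so $\beta(0)\in D'\cap\pi^{-1}(W)$. The
integer $\ord_\beta(E_i)$ is positive exactly when $\beta(0)\in E_i$. Using
(\ref{ai}) and $q_l\geq 0$, we obtain
\begin{align*}
\mu(D')\leq\sum_ia_i\ord_\beta(E_i)
&=\ord_\beta(\Lambda)-\sum_lq_l\ord_\beta(Y_l)\\
&\leq\ord_\alpha(\Lambda)-\sum_lq_l\ord_\alpha(Y_l)=\sum_{E_i\ni z}m_ia_i.
\end{align*}
Taking the infimum over $z$ and the $m_i$ gives $\mu(D')\leq\mu(U')$.
\end{proof}

\begin{remark}
By Lemma~\ref{snc}, $\mu(U')=\mld(W;U,Y+\sum_jH_j)$. So the proof also
identifies both sides of Theorem~\ref{main} with this invariant of the smooth
ambient space, as in \cite{EM1}. Apart from the definitions, the normality of
the varieties $X$ and $D$ is used only for the residues in Step~2.
\end{remark}

\end{document}
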